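\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\edim}{\mathrm{edim}}

\title[Rational curves tangent to cubics and quartics]{Enumeration of rational curves tangent to cubic hypersurfaces and quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count rational curves with prescribed contacts to any smooth cubic hypersurface of dimension at least two, and to any smooth quartic surface. Under a sharp bound on the orders of the unassigned contacts, we do the same for all smooth plane quartics and quintics.
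\end{abstract}
\maketitle

\section{Introduction}

Since Kontsevich's count of rational plane curves, Gromov-Witten theory has been the main source of formulas in the enumerative geometry of curves. Its relative version attaches numbers to tangency problems as well. These numbers are virtual: a compact space of maps contains reducible curves and multiple covers, and these may satisfy the conditions imposed. In this paper we pass from virtual to actual counts in the following problem.

\begin{quote}
Let $D\subseteq\bP^n$ be a smooth hypersurface of degree $\delta$. Find the number $N_d(\alpha,\beta)$ of rational curves of degree $d$ which have, for each $k$, $\alpha_k$ contacts of order $k$ at assigned general points of $D$ and $\beta_k$ further contacts of order $k$, and which pass through as many general points of $\bP^n$ as are needed to make the answer finite.
\end{quote}

In the plane, the answer is due to Caporaso and Harris for a line \cite{CH} and to Vakil for a conic \cite{Va1}. Building on \cite{Ca}, Cadman and Chen found it for every smooth plane cubic and every $(\alpha,\beta)\ne(0,e_{3d})$ \cite{CC}. Much later work concerns their exceptional case, where the virtual counts are now well understood \cite{Bo,CGKT,Gr}. Less is known for other divisors. Vakil treated hyperplanes \cite{Va2}. Colley, Ernstr\"om and Kennedy \cite{CEK} and Kock \cite{Ko} allow one contact of order at most three with each given plane curve. McDuff and Siegel \cite{MS} and Muratore \cite{Mu1} count curves whose tangencies are all assigned, with a general divisor. Conics with five tangencies, or with one contact of order six, to a general plane curve are counted in \cite{Ga2,Mu2}.

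We solve the problem in two situations.

\begin{enumerate}
\item[(A)] $n\ge3$, and $D$ is \emph{any} smooth cubic, or a general hypersurface of degree $\delta\le n/2+1$.
\item[(B)] $n\in\{2,3\}$, $D$ is \emph{any} smooth hypersurface of degree $\delta\ge n+1$, at least one point of $D$ or of $\bP^n$ is prescribed, and
$$k(\delta-n-1)<\delta\quad\text{whenever }\beta_k>0.$$
\end{enumerate}

Case (A), which is Theorem \ref{thmA}, carries the theorem of Cadman and Chen to cubics of every dimension. No contact type is excluded, not even $(0,e_{3d})$, and the points may be replaced by general linear spaces. Case (B), which is Theorem \ref{thmB}, contains their theorem as the case $(n,\delta)=(2,3)$. Assigned contacts may have any order, and the largest order allowed for an unassigned contact is as follows.
$$\begin{array}{c|ccc|cccc}
(n,\delta)&(2,3)&(2,4)&(2,5)&(3,4)&(3,5)&(3,6)&(3,7)\\ \hline
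k&\infty&3&2&\infty&4&2&2
\end{array}$$
Thus there is no restriction on the contact orders for a quartic surface.

In both cases we prove that Gathmann's relative invariants are enumerative, up to explicit Hurwitz numbers when just one point is prescribed in (B). His recursion \cite{Ga1} then computes the numbers. The main difficulty is that $D$ is not assumed general, so it may admit families of obstructed curves. For a cubic we bound the dimension of the space of curves through an arbitrary point. The model for this is the bound of Coskun and Starr for curves lying in the cubic \cite{CS}. In case (B) we do not bound the obstructed curves at all. We show instead that each connected union of them uses up enough of the contact markings. Separating free from non-free components is a standard device; see \cite{BLRT} for Fano threefolds without a divisor.

Cadman and Chen also found relations among the numbers with a given $\alpha+\beta$. For a quartic surface we obtain a Caporaso-Harris relation and the reciprocity law
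$$\prod k^{2\alpha_k}\cdot\prod\beta_k!\cdot N_d(\alpha,\beta)=\prod k^{2\beta_k}\cdot\prod\alpha_k!\cdot N_d(\beta,\alpha),$$
which holds when half of the contacts are assigned.

One would like (B) to hold for all contact orders, or for anticanonical hypersurfaces of all dimensions. We show that both extensions are false (Theorem \ref{sharp}). In the plane the bound in (B) cannot be raised for any $\delta\ge4$ without the numbers depending on $D$, and they also depend on $D$ for quintic threefolds. We do not determine $N_d(0,e_{3d})$ for a plane cubic.

\subsection*{Notation}

The ground field is $\bC$. We write $H$ for the hyperplane class and put
$$\iota=n+1-\delta,$$
so that $-(K_{\bP^n}+D)=\iota H$. As in \cite{CH}, $|\alpha|=\sum\alpha_k$, $I\alpha=\sum k\alpha_k$, $I^\alpha=\prod k^{\alpha_k}$ and $\alpha!=\prod\alpha_k!$, and $e_k$ is the $k$-th unit sequence. Maps are considered up to isomorphism of the source. A map is called \emph{birational} if it is birational onto its image.

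\numberwithin{equation}{subsection}

\section{Morphisms from rational curves into $(\bP^n,D)$}

After recalling Gathmann's spaces, we collect dimension estimates for maps from $\bP^1$. We then set up the count which passes from these to nodal curves.

\subsection{Review of relative stable maps}

The reference for this subsection is \cite[\S1]{Ga1}. Let $\bk=(k_1,\ldots,k_\ell)$ be nonnegative integers with $\sum k_i\le\delta d$. If $D$ is a hyperplane, $\Mbar_\bk(d)\subseteq\Mbar_{0,\ell}(\bP^n,d)$ is the closure of the locus of maps $f$ from $\bP^1$ with $f(\bP^1)\not\subseteq D$ and $f^*D\ge\sum k_ix_i$. In general, $\Mbar_\bk(d)$ and its virtual class are obtained from this case by refined pullback along the Veronese embedding.

Except in section \ref{sec:gath}, we assume $\sum k_i=\delta d$. The virtual class then has dimension
$$\edim=\iota d+\ell+n-3.$$
A stable map $f:C\to\bP^n$ lies in $\Mbar_\bk(d)$ if and only if $f(x_i)\in D$ for $k_i>0$ and every connected component $Z$ of $f^{-1}(D)$ satisfies
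\begin{equation}\label{balance}
\sum_{x_i\in Z}k_i=\delta\deg(f|_Z)+\sum_j m_j.
\end{equation}
Here the $m_j$ are the orders of contact with $D$ of the branches of $C$ which meet $Z$ without lying in it. In particular, $Z$ contains a marking with $k_i>0$.

The open locus of maps from $\bP^1$ which do not land in $D$ is cut out by the $\delta d$ equations $f^*D\ge\sum k_ix_i$. Wherever it has the expected dimension, the virtual class is its fundamental class.

\subsection{Maps from smooth curves}

Let $g:\bP^1\to\bP^n$ have degree $c>0$. We call $g$ \emph{internal} if its image lies in $D$, and \emph{external} otherwise. The \emph{contact points} of an external map are the points of $g^{-1}(D)$; let $s$ be their number. An internal map has no contact points by convention, and we put $s=0$. In both cases define
$$\chi(g)=\iota c+s-2.$$
In a family of maps, the degree and the contact orders are always fixed.

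For external $g$ with set of contact points $P$, let
$$\sN_g=\mathrm{coker}\big(T_{\bP^1}(-P)\to g^*T_{\bP^n}(-\log D)\big).$$
This sheaf has rank $n-1$ and degree $\chi(g)$. Its fiber at a contact point is the tangent space of $D$, and its sections are the first order deformations which preserve the contact orders \cite[\S2.2]{CC}. We call $g$ \emph{free} if it is external and $\sN_g$ is globally generated.

\begin{lemma}\label{free}
\begin{enumerate}
\item Free maps form a smooth stack of dimension $\chi+n-1$. Evaluation at a contact point is a smooth morphism to $D$, and evaluation at an additional marked point is a smooth morphism to $\bP^n$.
\item There is a closed subset $B\subseteq\bP^n$ with $D\not\subseteq B$ which contains the image of every non-free external map of degree at most $d$. If $\delta\ge n+1$, we may also require it to contain every rational curve in $D$ of degree at most $d$.
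\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is free, then $H^1(\sN_g)=0$. The tangent space therefore has dimension $\chi+n-1$, which is the lower bound obtained by counting equations. Since $H^0(\sN_g)$ maps onto every fiber of $\sN_g$, the evaluation maps are submersions.

If an irreducible family of external maps sweeps out $\bP^n$, then generic smoothness shows that $\sN_g$ is generically generated by sections for a general member $g$. On $\bP^1$ this implies global generation. So each of the finitely many irreducible families of non-free external maps sweeps out a proper irreducible subvariety. This is not contained in $D$, and hence does not contain $D$. Finally, $D$ is not uniruled if $\delta\ge n+1$.
\end{proof}

\subsection{Curves through a fixed point}

By Lemma \ref{free}, the free maps with a marked point over a given $p\in\bP^n$ form a family of dimension $\chi$. In case (A), nearly the same is true of all birational maps.

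\begin{prop}\label{pointwise}
Assume \textup{(A)}. There is a finite set $\Sigma\subseteq\bP^n$ such that the following hold for birational maps of degree at most $d$.
\begin{enumerate}
\item For every $p$, the pairs $(g,x)$ with $g(x)=p$ form a family of dimension at most $\chi+1$.
\item For external maps and $p\notin\Sigma$, this dimension is at most $\chi$.
\item Internal maps, and non-free external maps, form families of dimension at most $\chi+n-2$.
\end{enumerate}
\end{prop}

Let $F$ be the equation of $D$. For $v\in\bC^{n+1}$, write $F(v+ty)=\sum_j t^jF_j(v,y)$ and put
$$\Lambda_v=\{y\in\bC^{n+1}:F_1(v,y)=\cdots=F_\delta(v,y)=0\},\qquad \epsilon(v)=\dim\Lambda_v-\iota.$$
Then $\epsilon(v)\ge0$ and $\epsilon(0)=\delta-1$.

\begin{lemma}\label{polar}
If $D$ is a smooth cubic and $n\ge4$, then $\epsilon(v)\le1$ for all $v\ne0$, with equality at only finitely many points of $\bP^n$. If $D$ is general of degree $\delta<n$, then $\epsilon(v)=0$ for all $v\ne0$.
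\end{lemma}

\begin{proof}
Take $v=(1,0,\ldots,0)$, and let the letter $G$ denote forms in $y_1,\ldots,y_n$.

Suppose $D$ is a smooth cubic. The linear form $\lambda=F_1(v,\cdot)$ is nonzero. By the Lefschetz theorem, $D\cap\{\lambda=0\}$ is reduced and irreducible. So $\epsilon(v)\le1$, and equality forces the quadric $F_2(v,\cdot)$ to vanish on this cubic section, hence on the whole hyperplane. After adding a linear form in $y_1,\ldots,y_n$ to $y_0$, we then have $F=F(v)y_0^3+G$ if $F(v)\ne0$, and $F=y_0^2\lambda+G$ if $F(v)=0$. In either case $[v]$ is the center of a complex reflection preserving $D$. The group of linear automorphisms of $D$ is finite, so there are finitely many such points.

For the second statement, recall that vanishing on a projective variety of dimension $a$ imposes at least $\binom{a+j}{j}$ conditions on forms of degree $j$, as one sees by a finite projection to $\bP^a$. If $F(v)=0$, then $F=\sum_{j\ge1}y_0^{\delta-j}G_j$ and $\Lambda_v=\{G_1=\cdots=G_\delta=0\}$. For this sequence to fail to be regular first at $G_j$ takes at least $\binom nj\ge n$ conditions, in addition to $F(v)=0$. If $F(v)\ne0$, we may shift $y_0$ to remove $G_1$, and then $\Lambda_v=\{y_0=G_2=\cdots=G_\delta=0\}$. Failure first at $G_j$ now takes at least $\binom{n+1}j\ge n+1$ conditions. Since $[v]$ has only $n$ parameters, neither failure occurs for general $F$.
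\end{proof}

For $\varphi\in\bC[t]$, let $Q_c(v,\varphi)$ be the variety of polynomial maps $g:\bC\to\bC^{n+1}$ of degree at most $c$ with $g(0)=v$ and $F\circ g=\varphi$.

\begin{lemma}\label{scaling}
Assume \textup{(A)}, and that $D$ is not a cubic surface. Then $\dim Q_c(v,\varphi)\le\iota c+\epsilon(v)$ for all $c$, $v$ and $\varphi$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being clear. Write $g=v+th$. The coefficient of $t^j$ in $F(v+th)-\varphi$ is a polynomial of degree at most $\min(j,\delta)$ in the coefficients of $h$. Its homogeneous part of that degree is $F_j(v,h(0))$ if $1\le j\le\delta$, and is the coefficient of $t^{j-\delta}$ in $F\circ h$ if $j\ge\delta$. These homogeneous parts vanish on the cone at infinity of $Q_c(v,\varphi)$, which has the same dimension as $Q_c(v,\varphi)$. Hence
$$\dim Q_c(v,\varphi)\le\dim\bigcup_{y\in\Lambda_v}Q_{c-1}(y,0).$$
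Stratify $\Lambda_v$ using Lemma \ref{polar}. By induction, the points with $\epsilon(y)=0$ contribute at most $\iota(c-1)+\iota+\epsilon(v)$. The nonzero points with $\epsilon(y)=1$ occur only for cubics and lie on finitely many lines, so they contribute at most $\iota(c-1)+2$. The origin contributes at most $\iota(c-1)+\delta-1$. Our hypotheses give $\delta-1\le\iota$, and the lemma follows.
\end{proof}

For $\varphi=0$ this recovers dimension bounds of Coskun and Starr \cite{CS} and of Harris, Roth and Starr \cite{HRS}.

\begin{proof}[Proof of Proposition \ref{pointwise}]
First suppose $D$ is not a cubic surface, and let $\Sigma$ be the set where $\epsilon=1$. Put $x$ at $t=0$ and choose a lift $v$ of $p$. Then $g$ lifts uniquely to a point of some $Q_c(v,\varphi)$. The polynomial $\varphi$ depends on $s$ parameters. Indeed, it is zero if $g$ is internal. Otherwise it is determined by its $s$ roots on $\bP^1$ and a scalar, and $\varphi(0)=F(v)$ fixes either the scalar or one root. Subtracting $2$ for the automorphisms of $(\bP^1,0)$, we get (1) and (2) from Lemma \ref{scaling}. We also get (2) for internal maps. Letting $p$ vary in $D$ and forgetting $x$ gives (3) for internal maps. For a non-free external map, take $x$ to be a contact point. Then $p$ lies in $B\cap D$, which has dimension at most $n-2$, and (3) follows from (1) and (2).

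Now let $D$ be a cubic surface, so that $\chi=c+s-2$. Consider an irreducible $w$-dimensional family of rational curves $R$ on a smooth surface, meeting a normal crossing divisor $\Delta$ in $s$ points of the normalization. If $w\ge1$, the curves pass through $w$ general points, so the log normal sheaf has degree at least $w-1$. That is,
\begin{equation}\label{surface}
w\le-(K+\Delta)\cdot R+s-1.
\end{equation}
On $D$ itself, with $\Delta=0$, this gives $w\le c-1=\chi+1$ for internal maps.

Let $W$ be an irreducible component of the locus of non-free external birational maps. We claim that $\dim W\le\chi+1$. Since $\chi\ge0$, we may assume $\dim W\ge2$. By Lemma \ref{free}, the curves of $W$ sweep out a surface $Y$, and $Y$ is rational because two general points lie on one of them. Take a log resolution of $(Y,Y\cap D)$, and let $\Delta$ be the reduced preimage of $D$. It is connected, since it supports a big and nef divisor. The set $Y\cap D$ supports an ample divisor on $D$, so it is not a line. Hence a general hyperplane section $H$ meets $\Delta$ in at least two points, and $H+\Delta$ has positive arithmetic genus. On a rational surface this implies that $K+H+\Delta$ is effective. Therefore $-(K+\Delta)\cdot R\le c$, and (\ref{surface}) proves the claim.

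Together with Lemma \ref{free}, these bounds give (1) and (3). For (2), let $\Sigma$ consist of the points which lie on every curve of some positive-dimensional $W$.
\end{proof}

\subsection{Multiple covers}

Every nonconstant map from $\bP^1$ factors as $g\circ\phi$, where $g$ is birational and $\phi:\bP^1\to\bP^1$ has some degree $u$. If $g$ is external, the Riemann-Hurwitz formula reads
\begin{equation}\label{RH}
\chi(g\circ\phi)=u\chi(g)+\rho,
\end{equation}
where $\rho\ge0$ is the total ramification of $\phi$ away from the contact points. In case (A) we have $\iota\ge1$, and so $\chi(g)\le\chi(g\circ\phi)$ for both external and internal maps.

\subsection{Maps from nodal curves}\label{sec:nodal}

Let $f:C\to\bP^n$ lie in $\Mbar_\bk(d)$. Suppose that a nonempty set of noncontracted components of $C$ has been chosen; call them the \emph{main} components. A \emph{junction} is either a connected component of the union of the remaining components, or a node between two main components. The main components and the junctions are the vertices of a bipartite tree. For a vertex $T$ of valence $a(T)$ carrying $\ell(T)$ markings, put
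$$\nu(T)=\iota\deg(f|_T)+\ell(T)+a(T)-2.$$
Since $\sum(a(T)-2)=-2$ in a tree,
\begin{equation}\label{sum}
\edim=n-1+\sum_T\nu(T).
\end{equation}
A junction which is a node has $\nu=0$. A junction which is a contracted curve has $\nu\ge1$, by stability.

By (\ref{balance}), every contact point of a main component $C'$ is a marking or a node. We call the other markings and nodes on $C'$ \emph{movable}. Then
\begin{equation}\label{movable}
\nu(C')=\chi(f|_{C'})+\#\{\text{movable points of }C'\}.
\end{equation}

We will count parameters by choosing a main component as root and adding the others one at a time, moving away from the root. Each junction $T$ then has one \emph{parent} and $a(T)-1$ \emph{children}. There are finitely many combinatorial types, so we may treat each one separately.

\numberwithin{equation}{section}

\section{Enumerativity}

Put $Y_i=D$ if $k_i>0$ and $Y_i=\bP^n$ if $k_i=0$, and let
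$$ev:\Mbar_\bk(d)\to\prod Y_i$$
be the evaluation map. For each $i$, let $A_i$ be either a general point of $Y_i$ or a general linear section of $Y_i$, possibly $Y_i$ itself. Assume that $A=\prod A_i$ has codimension $\edim$.

\begin{definition}\label{def}
Let $N_d(\bk,A)$ be the number of birational external marked maps $f:\bP^1\to\bP^n$ with $f^*D=\sum k_ix_i$ and $f(x_i)\in A_i$. Let
$$I_d(\bk,A)=\int_{[\Mbar_\bk(d)]^{vir}}ev^*[A].$$
\end{definition}

The problem of the introduction is a special case. Suppose that $I\alpha+I\beta=\delta d$ and
\begin{equation}\label{m}
\iota d+|\alpha|+|\beta|-2=(n-1)(m-1)
\end{equation}
for an integer $m\ge|\alpha|$. Let $\bk$ have $\alpha_k+\beta_k$ entries equal to $k$, and $m-|\alpha|$ zeros. Send the zero markings, and $\alpha_k$ of the markings of order $k$, to general points, and leave the rest unconstrained. Thus $m$ is the total number of prescribed points. We set
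$$N_d(\alpha,\beta)=N_d(\bk,A)/\beta!,\qquad I_d(\alpha,\beta)=I_d(\bk,A).$$

We first show in each case that nodal curves do not contribute.

\begin{lemma}\label{nodalA}
Assume \textup{(A)}. The maps in $\Mbar_\bk(d)$ which have a nodal source or land in $D$ have image of dimension less than $\edim$ under $ev$.
\end{lemma}

\begin{proof}
Let all noncontracted components be main, so that each junction maps to a point. Replace each main component by the normalization of its image, together with the images of its markings and nodes. These data determine $ev(f)$, and the replacement does not increase $\chi$. We count their parameters, including in the combinatorial type the set of junctions which lie over $\Sigma$.

By Lemma \ref{free}, Proposition \ref{pointwise} and (\ref{movable}), the root has at most $\nu+n-1$ parameters. A child must pass through a point determined by its parent. It therefore has at most $\nu$ parameters, with one exception: a child attached at a contact point over $\Sigma$ may have $\nu+1$.

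Let $T$ be a junction with such exceptional children. If $\ell(T)\ge1$, their number is at most $a(T)-1\le\nu(T)$. If $\ell(T)=0$, then by (\ref{balance}) some main component meeting $T$ is internal. If this component is a child, it is not exceptional, and there are at most $a(T)-2=\nu(T)$ exceptions. If it is the parent, there are at most $\nu(T)+1$ exceptions. But then the movable point where the parent meets $T$ lies over the finite set $\Sigma$, which saves one parameter. In every case $T$ accounts for at most $\nu(T)$ extra parameters. By (\ref{sum}), the total is at most $\edim$.

It remains to save one more parameter. If some main component is internal, take it as the root. By Proposition \ref{pointwise}(3), it has at most $\nu+n-2$ parameters, before the savings just described. If none is internal but some junction lies over $\Sigma$, take as root a component meeting that junction. By Proposition \ref{pointwise}(1), it has at most $\nu+1\le\nu+n-2$ parameters. In the remaining case there are no exceptional children, and there is at least one junction $T$. If $T$ is a curve, then $\nu(T)\ge1$ is unused. If $T$ is a node, then it lies off $D$ by (\ref{balance}). Its child is then attached at a movable point, and has at most $\nu-1$ parameters by Proposition \ref{pointwise}(2).
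\end{proof}

\begin{lemma}\label{nodalB}
Assume \textup{(B)}, and let $\bk$ and $A$ come from $(\alpha,\beta)$. Then every point of $ev^{-1}(A)$ is a free map from a smooth curve.
\end{lemma}

\begin{proof}
Let $B$ be as in Lemma \ref{free}, including the rational curves in $D$. The $m\ge1$ prescribed points lie outside $B$, and they depend on $\edim$ parameters. Given $f\in ev^{-1}(A)$, let the free components be main. There is at least one, since $f(C)\not\subseteq B$. A junction of positive degree maps into $B$, so it carries no constrained marking. The marked main components therefore determine the prescribed points. It suffices to show that they have fewer than $\edim$ parameters whenever there is a junction.

Let $T$ be a junction of degree $c>0$. Each connected component of $f^{-1}(D)$ which meets $T$ lies in $T$, because the main components are external. Summing (\ref{balance}) over these components gives $\sum_{x_i\in T}k_i\ge\delta c$. Let $r$ be the largest of these $k_i$. The markings on $T$ are unassigned, so $\delta>-\iota r$ by (B). Hence $r\ell(T)\ge\delta c>-\iota rc$. This says that $\iota c+\ell(T)\ge1$, or
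\begin{equation}\label{key}
\nu(T)\ge a(T)-1.
\end{equation}

Now apply Lemma \ref{free}(1) and (\ref{movable}). The root has $\nu+n-1$ parameters. A child of a junction of degree zero has at most $\nu$. A child of a junction of positive degree has its point of attachment over $B$, so it has at most
$$\nu+n-2\le\nu+1$$
parameters. This is the only place where we use $n\le3$. By (\ref{key}) and (\ref{sum}), the total is at most $\edim$.

If some junction has positive degree, take as root a component meeting it. The root then has a node over $B$, which saves a parameter. Otherwise let $T$ be any junction. Either $T$ is a contracted curve, and $\nu(T)\ge1$ is unused, or $T$ is a node off $D$, and its child has at most $\nu-1$ parameters.
\end{proof}

We can now prove the two main theorems.

\begin{thm}\label{thmA}
Let $n\ge3$, and let $D\subseteq\bP^n$ be any smooth cubic, or a general hypersurface of degree at most $n/2+1$. Then for all $d$, $\bk$ and $A$, the number $N_d(\bk,A)$ is finite and
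$$N_d(\bk,A)=I_d(\bk,A).$$
In particular, $\beta!\,N_d(\alpha,\beta)=I_d(\alpha,\beta)$.
\end{thm}

\begin{proof}
Let $M^\circ\subseteq\Mbar_\bk(d)$ be the open set of free birational maps from $\bP^1$. It is smooth of dimension $\edim$, and its points have no automorphisms. We claim that its complement has image of dimension less than $\edim$ under $ev$.

Lemma \ref{nodalA} and Proposition \ref{pointwise}(3) leave only external multiple covers $f=g\circ\phi$. The point $ev(f)$ is determined by $g$ and the points $\phi(x_i)$, so it suffices to show that $\chi(g)<\chi(f)$. If not, (\ref{RH}) gives $\chi(g)=\rho=0$. Since $\iota\ge1$, the map $g$ then has a single contact point, and $\phi$ restricts to a connected \'etale cover of the affine line. Such a cover has degree one. This proves the claim.

By Kleiman's transversality theorem for the linear sections, and generic smoothness for the points, $ev^{-1}(A)$ is a finite reduced subscheme of $M^\circ$. Each of its points contributes $1$ to $I_d(\bk,A)$.
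\end{proof}

In case (B), multiple covers contribute when $m=1$. For $|\alpha|\le1$, say that a divisor $\Delta$ and a point $x$ on $\bP^1$ have \emph{type} $(\alpha,\beta)$ if $\Delta$ has $\alpha_k+\beta_k$ points of multiplicity $k$ for each $k\ge1$, and has multiplicity $I\alpha$ at $x$. Fix $(\Delta',x')$ of type $(\alpha',\beta')$. Let $h_u(\alpha,\beta;\alpha',\beta')$ count the covers $\phi:(\bP^1,x)\to(\bP^1,x')$ of degree $u$, unbranched outside $\Delta'$, for which $(\phi^*\Delta',x)$ has type $(\alpha,\beta)$. Each cover has weight $1/|\mathrm{Aut}(\phi,x)|$. This is a finite sum of Hurwitz numbers, and does not depend on the position of $\Delta'$ and $x'$.

\begin{thm}\label{thmB}
Let $n\in\{2,3\}$, and let $D\subseteq\bP^n$ be any smooth hypersurface of degree $\delta\ge n+1$. Suppose that $k(\delta-n-1)<\delta$ whenever $\beta_k>0$, and let $m$ be given by \textup{(\ref{m})}. If $m\ge2$, then
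$$I_d(\alpha,\beta)=\beta!\,N_d(\alpha,\beta).$$
If $m=1$, then
$$I_d(\alpha,\beta)=\beta!\sum_{u\mid d}\sum_{\alpha',\beta'}h_u(\alpha,\beta;\alpha',\beta')\,N_{d/u}(\alpha',\beta').$$
\end{thm}

\begin{proof}
By Lemma \ref{nodalB}, $ev^{-1}(A)$ is a general fiber of a morphism from the smooth stack of free marked maps to a variety of the same dimension. It is therefore reduced and finite, and $I_d(\alpha,\beta)$ counts its points $f$ with weight $1/|\mathrm{Aut}(f)|$.

Write $f=g\circ\phi$ with $g$ birational and $\deg\phi=u$. The map $g$ passes through the $m$ general points. It is therefore free, and Lemma \ref{free}(1) gives $\chi(g)\ge(n-1)(m-1)=\chi(f)$. By (\ref{RH}), either $u=1$, or $m=1$ and $\chi(g)=\rho=0$. This settles the case $m\ge2$. If $m=1$, then $g$ is one of the curves counted by some $N_{d/u}(\alpha',\beta')$, and $\phi$ is one of the covers counted by $h_u$. Conversely, every such composite satisfies the constraints. The factor $\beta!$ labels the unassigned contacts.
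\end{proof}

For a plane cubic and $m=1$ there are two contacts, the covers are cyclic, and we recover the multiple cover formulas of \cite[\S3]{CC}.

\begin{remark}
Contacts are measured on the normalization in Definition \ref{def}, while \cite{CC} also asks that they have distinct images. In case (B) with $m\ge2$ this is automatic. Reducedness of $ev^{-1}(A)$ forces $\sN_f\cong\sO(m-1)^{\oplus(n-1)}$, so any two contact points move independently. For $m=1$ and $\delta=n+1$ it follows from Lemma \ref{residue} below.
\end{remark}

\begin{remark}
For $\delta=n+1$, the proofs of Lemma \ref{nodalB} and Theorem \ref{thmB} use only that $D$ is smooth, very ample and anticanonical. They therefore apply to every smooth anticanonical K3 surface in a Fano threefold with very ample anticanonical class, with $d$ replaced by a curve class.
\end{remark}

\section{Application of Gathmann's formula}\label{sec:gath}

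We now allow $\sum k_i\le\delta d$, and write $\psi_1$ for the cotangent class at $x_1$. Gathmann proved the following identity of virtual classes \cite[Theorem 2.6]{Ga1}:
\begin{multline}\label{gath}
(k_1\psi_1+\delta\,ev_1^*H)\cap[\Mbar_\bk(d)]^{vir}=[\Mbar_{\bk+e_1}(d)]^{vir}\\
+\sum\frac{m_1\cdots m_q}{q!}\Big[\Mbar_{0,|J_0|+q}(D,d_0)\times_{D^q}\prod_{j=1}^q\Mbar_{(\bk|_{J_j},m_j)}(d_j)\Big]^{vir}.
\end{multline}
The sum is over $q\ge0$, partitions $J_0\sqcup\cdots\sqcup J_q$ of the markings with $1\in J_0$, degrees $d_0\ge0$ and $d_1,\ldots,d_q>0$ with sum $d$, and positive integers $m_j$ with $\delta d_0+\sum m_j=\sum_{i\in J_0}k_i$. Unstable terms are omitted, and $\Mbar_{\bk+e_1}(d)$ is empty if $\sum k_i=\delta d$.

He also showed that (\ref{gath}) determines recursively, from the Gromov-Witten invariants of $\bP^n$, all integrals over these spaces of monomials in the classes $\psi_i$ and $ev_i^*H$ \cite[\S5]{Ga1}. The class of a point of $D$ is the restriction of $H^{n-1}/\delta$, so these integrals include all the $I_d(\bk,A)$.

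In case (B) the terms with $d_0>0$ vanish, because $\Mbar_{0,0}(D,d_0)$ has virtual dimension $\iota d_0+n-4<0$. This yields the following extension of the Caporaso-Harris relation of \cite[\S6]{CC}.

\begin{prop}\label{CHrel}
In case \textup{(B)}, if $m>|\alpha|$, then
$$I_d(\alpha,\beta)=\sum_k k\beta_k\,I_d(\alpha+e_k,\beta-e_k).$$
If also $m\ge2$, then $N_d(\alpha,\beta)=\sum_{k:\beta_k>0}kN_d(\alpha+e_k,\beta-e_k)$.
\end{prop}

\begin{proof}
Number the markings so that $k_1=0$. Multiply (\ref{gath}) by $ev_1^*H^{n-1}/\delta$ and by the point conditions at the other markings. The left side becomes $I_d(\alpha,\beta)$. On the right we have $d_0=0$, and the integrand does not involve the moduli of the contracted curve. So only terms with $|J_0|+q=3$ survive. Since $q\ge1$, the set $J_0$ contains some $i$ with $k_i>0$. Hence $J_0=\{1,i\}$, $q=1$ and $m_1=k_i$. This term imposes a point of $D$ at $x_i$, and vanishes if $x_i$ was already assigned. The second formula follows from Theorem \ref{thmB}.
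\end{proof}

\section{Using the holomorphic two-form}

Proposition \ref{CHrel} moves all the prescribed points onto $D$. For a quartic surface, (\ref{m}) then says that $|\alpha|=|\beta|=m$. We relate these remaining numbers by an analogue of Abel's theorem.

\begin{lemma}\label{residue}
Let $\delta=n+1$, and let $\sigma$ be a nonzero holomorphic $(n-1)$-form on $D$. On a smooth base $V$ of a family of external maps with contact orders $k_i$, we have $\sum k_i\,ev_i^*\sigma=0$.
\end{lemma}

\begin{proof}
The form $\sigma$ is the residue of an $n$-form on $\bP^n$ with a simple pole along $D$. Working locally on $V$, pull this form back to $\bP^1\times V$. It acquires logarithmic poles along the contact sections, with residues $k_i\,ev_i^*\sigma$. Now apply the residue theorem on $\bP^1$.
\end{proof}

\begin{thm}\label{recip}
If $D$ is a smooth quartic surface and $|\alpha|=|\beta|$, then
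$$(I^\alpha)^2\,\beta!\,N_d(\alpha,\beta)=(I^\beta)^2\,\alpha!\,N_d(\beta,\alpha).$$
\end{thm}

\begin{proof}
Let $V$ be the space of free birational maps with $2m$ labelled contacts of orders given by $\alpha+\beta$. It is smooth of dimension $2m$. Let $J$ be the set of $m$ labels belonging to $\alpha$, and put $\sigma_i=ev_i^*\sigma$. By Lemma \ref{residue}, $\sum_{i\in J}k_i\sigma_i=-\sum_{i\notin J}k_i\sigma_i$. Take $m$-th powers. Since $\sigma_i^2=0$, we get
$$I^\alpha\prod_{i\in J}\sigma_i=(-1)^mI^\beta\prod_{i\notin J}\sigma_i.$$
Multiply each side by its complex conjugate and integrate over $V$. The left side gives $(I^\alpha)^2(\int_D\sigma\wedge\bar\sigma)^m$ times the degree of the evaluation map $V\to D^J$. This degree is $\beta!\,N_d(\alpha,\beta)$. The right side gives the same expression with $\alpha$ and $\beta$ exchanged.
\end{proof}

\section{Dependence on the hypersurface}

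The restriction to cubics in Lemma \ref{nodalA} is needed if all smooth $D$ are allowed. Suppose that a hyperplane section of $D$ is a cone, as happens for the Fermat hypersurface. Then $d$ general lines through the vertex in that hyperplane, joined by a contracted component, define a point of $\Mbar_{(\delta d)}(d)$. These unions of lines have $(n-2)d$ parameters. If $\delta\ge4$ and $d$ is large, this exceeds $\edim=\iota d+n-2$.

We now show that beyond case (B) the numbers themselves can vary with $D$. In particular, they are not always given by Gromov-Witten invariants.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $n=2$ and $r(\delta-3)\ge\delta$. There is a $\beta$ with $\beta_k=0$ for $k>r$ and with $m=2$, such that $N_2(0,\beta)$ is not the same for all smooth curves of degree $\delta$.
\item The number $N_4(0,2e_1+2e_4+e_{10})$, for which $m=2$, is not the same for all smooth quintics in $\bP^4$.
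\end{enumerate}
\end{thm}

\begin{proof}
Let $D_0$ be smooth and let $p_1,p_2$ be general points. The curves counted for $(D_0,p_1,p_2)$ are free. By generic smoothness they are finitely many transverse solutions, so they persist under small deformations of the triple in
$$S=|\sO(\delta)|\times\bP^n\times\bP^n.$$
In each case we construct an irreducible variety $V$ over $S$ with $\dim V=\dim S$. Its general point is a smooth rational curve through the two points with at least the required tangencies. We then exhibit a reducible curve which is an isolated point of the fiber over $(D_0,p_1,p_2)$. The map $V\to S$ is open at such a point, so a general nearby triple has at least one additional solution. This solution has exactly the required contacts, since a curve through two general points has $\chi\ge n-1$.

\smallskip
(1) Let $w$ be $(4)$, $(3,2)$ or $(2,2,2)$, according as $\delta=4$, $\delta=5$ or $\delta\ge6$. Its entries are at most $r$, their sum is at most $\delta$, and $\sum(w_i-1)=3$. Complete $w$ by simple contacts to obtain $\beta$.

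Let $V$ parametrize a reduced conic $C$, two smooth points $p_1,p_2\in C$, a divisor $Z=\sum w_ix_i$ supported at distinct smooth points of $C$, and a curve $D\supseteq Z$ of degree $\delta$. A scheme of length at most $\delta$ imposes independent conditions on $D$. So $V$ is irreducible of dimension $\dim|\sO(\delta)|+5+2-3=\dim S$.

Choose such a $Z$ on a line $L$ and a smooth $D_0\supseteq Z$, and let $C=L\cup\overline{p_1p_2}$. The fiber contains only finitely many smooth conics, and $D_0$ has only finitely many flex lines and bitangents. So this point is isolated.

\smallskip
(2) Let $\Gamma=\{G=0\}$ be a general plane quintic. A parameter count shows that no line or smooth conic meets $\Gamma$ in a single point. Let
$$D_0=\{G(y_0,y_1,y_2)+y_3^5+y_4^5=0\},\qquad\Pi=\{y_3+y_4=0\}.$$
Then $D_0\cap\Pi$ is the cone over $\Gamma$, with vertex $o$. Projecting from $o$, we see that the only lines or smooth conics in $\Pi$ with a single contact are lines through $o$. A curve with a single contact has $\chi=-1$ and is not free. Hence $\Pi$ is a component of the set $B$ of Lemma \ref{free}.

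There is a line $L_j$ through $p_j$ with a contact of order at least $4$, since this amounts to four equations for the contact point in $\bP^4$. It is free, so its contact orders are $(4,1)$ and $\chi(L_j)=0$. By Lemma \ref{free}(1), it avoids any fixed closed subset of codimension two. Thus $q_j=L_j\cap\Pi$ lies neither on $D_0$ nor on another component of $B$, and $L_2$ misses the plane spanned by $L_1$ and $o$. Put $L_j'=\overline{oq_j}$. The chain
$$C_0=L_1\cup L_1'\cup L_2'\cup L_2$$
spans $\bP^4$, so it is a projectively normal degeneration of a rational normal quartic.

Let $V$ be the closure in $\Mbar_{0,0}(\bP^4,4)\times S$ of the locus where the curve is a rational normal quartic through both points, on which $D$ cuts out at least $4x_1+4x_2+10x_3$ for distinct points $x_i$. It is irreducible of dimension $\dim|\sO(5)|+21+2+3-18=\dim S$.

We check that $(C_0,D_0,p_1,p_2)\in V$. Let $Z_0$ be the Cartier divisor $D_0\cap C_0$ with its two simple points removed. Smooth $C_0$ so that the family has local equation $zz'=\tau^2$ at $o$. The function $(z-a\tau)^{10}/z^5$ is regular and specializes to $z^5+a^{10}z'^5$, which defines $Z_0$ at $o$ for a suitable $a$. So $Z_0$ is a limit of divisors $4x_1+4x_2+10x_3$. Since $H^1(\sO_{C_0}(5H-Z_0))=0$, it imposes independent conditions on quintics, and $D_0$ deforms with it.

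Finally, let $C$ be a nearby point of the same fiber. There are only finitely many smooth solutions, so we may assume that $C$ is a reducible partial smoothing of $C_0$. It meets $D_0$ in a single point near $o$. Its component $C_j$ through $p_j$ is free. Either $C_j=L_j$, or $C_j$ is a conic or cubic with three contacts and $\chi=1$. Up to symmetry there are four cases.
\begin{itemize}
\item $C_1$ is a cubic and $C_2=L_2$. Such cubics through $p_1$ sweep out a surface, which $L_2$ avoids.
\item $C_1$ and $C_2$ are conics. They share a contact point, which is confined to a curve in $D_0$ depending only on $p_1$. Then $C_2$ has at most two parameters, and cannot pass through the general point $p_2$.
\item $C_1$ is a conic and $C_2=L_2$. The remaining line has a single contact, so it lies in $B$. It meets $L_2$ near $q_2$, so it lies in $\Pi$ and equals $L_2'$. Then $C_1$ has a contact at $o$. Such free conics sweep out a surface, which does not contain $p_1$.
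\item $C_1=L_1$ and $C_2=L_2$. As in the previous case, the remaining components have a single contact and lie in $\Pi$. So they are $L_1'$ and $L_2'$.
\end{itemize}
Only the last case occurs, and it gives $C=C_0$.
\end{proof}

\section{How to compute the numbers}

One first computes the invariants $I_d$ from (\ref{gath}). In case (A), and in case (B) with $m\ge2$, Theorems \ref{thmA} and \ref{thmB} give the answer at once. If $m=1$, the term $u=1$ in Theorem \ref{thmB} is $\beta!\,N_d(\alpha,\beta)$. The other terms have lower degree and again satisfy (B), because each unassigned order in $\beta'$ divides one in $\beta$. So they are known by induction.

For example, on every smooth quartic surface $N_2(e_7,e_1)=27$, which is Darboux's number of osculating conics \cite{Mu1}. Theorem \ref{recip} gives $N_2(e_1,e_7)=49\cdot27=1323$. By Proposition \ref{CHrel}, exactly $7\cdot27+1323=1512$ conics through a general point of space have a contact of order seven with the surface.

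The case which is exceptional for plane cubics has a simple answer in higher dimension. The local/relative correspondence \cite{GGR}, applied to a hyperplane and pulled back by the Veronese embedding, says that for a cubic $D$ the class $[\Mbar_{(3d)}(d)]^{vir}$ pushes forward to $3d\,c_{3d-1}(E_d)$ on $\Mbar_{0,0}(\bP^n,d)$. Here $E_d$ is the bundle with fibers $H^1(C,f^*\sO(-3))^\vee$. Let $n\ge3$, and take $b$ general linear spaces of codimensions $c_i\ge2$ with $\sum(c_i-1)=(n-2)(d+1)$. By Theorem \ref{thmA}, the number of rational curves of degree $d$ which meet these spaces and have a single contact with a given smooth cubic is
$$3d\int_{\Mbar_{0,b}(\bP^n,d)}c_{3d-1}(E_d)\prod_{i=1}^b ev_i^*H^{c_i}.$$
For a cubic surface and $d+1$ lines, this is $15$ when $d=1$ and $702$ when $d=2$.

Our arguments do not decide whether the numbers $N_d(\alpha,\beta)$ are given by Gromov-Witten invariants for every smooth quartic in $\bP^n$ with $n\ge4$. Nor do they give $N_d(0,e_{3d})$ for a plane cubic. There no point is prescribed, none of the curves is free, and reducible curves do contribute \cite{CGKT}.

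\begin{thebibliography}{CGKT}

\bibitem[BLRT]{BLRT} R.~Beheshti, B.~Lehmann, E.~Riedl and S.~Tanimoto, \emph{Moduli spaces of rational curves on Fano threefolds}, Adv. Math. \textbf{408} (2022).

\bibitem[Bo]{Bo} P.~Bousseau, \emph{A proof of N.~Takahashi's conjecture for $(\bP^2,E)$ and a refined sheaves/Gromov-Witten correspondence}, arXiv:1909.02992.

\bibitem[Ca]{Ca} C.~Cadman, \emph{On the enumeration of rational plane curves with tangency conditions}, arXiv:math/0509671.

\bibitem[CC]{CC} C.~Cadman and L.~Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. \textbf{219} (2008), arXiv:math/0701406.

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998).

\bibitem[CGKT]{CGKT} J.~Choi, M.~van Garrel, S.~Katz and N.~Takahashi, \emph{Sheaves of maximal intersection and multiplicities of stable log maps}, arXiv:1908.10906.

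\bibitem[CEK]{CEK} S.~J.~Colley, L.~Ernstr\"om and G.~Kennedy, \emph{Contact formulas for rational plane curves via stable maps}, arXiv:math/9909129.

\bibitem[CS]{CS} I.~Coskun and J.~Starr, \emph{Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. (2009).

\bibitem[GGR]{GGR} M.~van Garrel, T.~Graber and H.~Ruddat, \emph{Local Gromov-Witten invariants are log invariants}, Adv. Math. \textbf{350} (2019).

\bibitem[Ga1]{Ga1} A.~Gathmann, \emph{Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002), arXiv:math/9908054.

\bibitem[Ga2]{Ga2} A.~Gathmann, \emph{The number of plane conics 5-fold tangent to a given curve}, arXiv:math/0202002.

\bibitem[Gr]{Gr} T.~Gr\"afnitz, \emph{Tropical correspondence for smooth del Pezzo log Calabi-Yau pairs}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[HRS]{HRS} J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004).

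\bibitem[Ko]{Ko} J.~Kock, \emph{Characteristic numbers of rational curves with cusp or prescribed triple contact}, arXiv:math/0102082.

\bibitem[MS]{MS} D.~McDuff and K.~Siegel, \emph{Counting curves with local tangency constraints}, arXiv:1906.02394.

\bibitem[Mu1]{Mu1} G.~Muratore, \emph{A recursive formula for osculating curves}, Ark. Mat. \textbf{59} (2021), 195--211.

\bibitem[Mu2]{Mu2} G.~Muratore, \emph{Relative Gromov-Witten and maximal contact conics}, arXiv:2401.08487.

\bibitem[Va1]{Va1} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000).

\bibitem[Va2]{Va2} R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000).

\end{thebibliography}

\end{document}
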